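\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Varieties canonically fibred by curves or surfaces]{Varieties of general type\\ canonically fibred by curves or surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 3$, we determine the smallest canonical volume and the largest canonical stability index of an $n$-fold of general type whose canonical map has two-dimensional fibres. The two numbers are asymptotic to $\frac{121}{70}n^{-2}$ and $\frac{35}{11}n$. Their exact values depend on $n$ modulo $11$, and one weighted hypersurface attains both. We also prove a Noether inequality for every canonical dimension $k$ with $1\le k<n$. It is sharp when $k=n-1$ and $3$ divides $n$, and when $k=n-2$ and $11$ divides $n-1$.

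Both results come from the geometry of the complement of a canonical divisor in a fibre. On a surface of general type, such a complement has logarithmic volume at least $\frac{121}{70}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $X$ be a minimal $n$-fold of general type, and let $\varphi_m$ be its $m$-canonical map. Two basic invariants of $X$ are the \emph{canonical volume} $\Vol(X)=K_X^n$ and the \emph{canonical stability index}
\[
r_s(X):=\min\{r \mid \varphi_m \text{ is birational for all } m\ge r\}.
\]
By Hacon--McKernan, Takayama and Tsuji, in each dimension the first is bounded away from zero and the second is bounded above. Hacon and McKernan asked for explicit values of these bounds \cite[Problem 1.5, Question 1.6]{HM}.

The problem splits according to the \emph{canonical dimension} $k=\dim\varphi_1(X)$. Following Chen, Esser and Wang \cite{CEW}, let $v_{n,k}$ be the infimum of $\Vol(X)$, and $r_{n,k}$ the maximum of $r_s(X)$, over all $X$ of dimension $n$ and canonical dimension $k$. For surfaces the answers are due to Bombieri \cite{Bom}. For threefolds with $p_g\ge2$ they are due to M.~Chen \cite{Ch03,Ch07}, and threefolds with $p_g=1$ were treated very recently in \cite{BDY,Yu}. In arbitrary dimension, two cases are known. One has $v_{n,n}=2$ and $r_{n,n}=n+2$, and the main theorem of \cite{CEW} says that
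\[
v_{n,n-1}=\frac{6}{2n+(n \bmod 3)},\qquad r_{n,n-1}=\frac{5n+3+(n\bmod 3)}{3}.
\]

The next case is $k=n-2$, where the fibres of the canonical map are surfaces. Here Chen, Jiang and Li \cite[Theorem 1.5]{CJL} proved that
\[
v_{n,n-2}\ge \frac1{(n-1)(n-2)}\quad (4\le n\le 11),\qquad v_{n,n-2}\ge\frac{4n-14}{3(n-2)^3}\quad(n\ge12).
\]
They showed that their bounds are optimal for $n\le5$, and raised the question of how close they are to the optimum in general. To our knowledge, $v_{n,n-2}$ has remained unknown for $n\ge6$, and $r_{n,n-2}$ for $n\ge4$.

A companion problem is to bound the volume by a linear function of $p_g$. For $k=n$, Kobayashi \cite{Kob} found the sharp inequality $\Vol(X)\ge 2(p_g(X)-n)$. For $n=3$, the sharp inequality is
\begin{equation}\label{eq:Noether3}
\Vol(X)\ge \tfrac43p_g(X)-\tfrac{10}3
\end{equation}
by \cite{CCJ,CHJ}. For $k=n-1$ and $k=n-2$, inequalities of this kind were given in \cite[\S5]{CJL}. The one for $k=n-1$ has slope $\frac8{3(n-1)}$.

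\subsection{Main theorems}

For $n\ge3$, put
\[
\alpha_n=\begin{cases}\lfloor \frac{10n}{11}\rfloor, & \text{if } n\not\equiv10 \pmod{11};\\[3pt] \lfloor \frac{10n}{11}\rfloor-\frac12, & \text{if } n\equiv10\pmod{11},\end{cases}
\]
and
\[
\beta_n=\left\lfloor \tfrac23(\alpha_n+n)\right\rfloor,\qquad \gamma_n=\lfloor\alpha_n\rfloor+\beta_n+n.
\]
Our first result settles the case $k=n-2$.

\begin{thm}\label{thm:main1}
For every $n\ge3$, we have
\[
v_{n,n-2}=\frac{2}{\alpha_n\beta_n},\qquad r_{n,n-2}=\gamma_n,
\]
and there is an $n$-fold attaining both values. If $n\ge5$ and $X$ has canonical dimension $n-2$ and volume $v_{n,n-2}$, then $p_g(X)=n-1$ and $X$ is canonically fibred by $(1,2)$-surfaces.
\end{thm}

When $n$ increases by $11$, the triple $(\alpha_n,\beta_n,\gamma_n)$ increases by $(10,14,35)$. So Table \ref{tab} determines all the values. For instance, a fourfold whose canonical image is a surface has birational $\varphi_m$ for all $m\ge11$, and $11$ is optimal.

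\begin{table}[ht]
\caption{The invariants for $3\le n\le 13$}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccccccccc}
$n$&3&4&5&6&7&8&9&10&11&12&13\\ \hline
$\alpha_n$&2&3&4&5&6&7&8&$\frac{17}2$&10&10&11\\
$\beta_n$&3&4&6&7&8&10&11&12&14&14&16\\
$\gamma_n$&8&11&15&18&21&25&28&30&35&36&40\\
$v_{n,n-2}$&$\frac13$&$\frac16$&$\frac1{12}$&$\frac2{35}$&$\frac1{24}$&$\frac1{35}$&$\frac1{44}$&$\frac1{51}$&$\frac1{70}$&$\frac1{70}$&$\frac1{88}$
\end{tabular}
\end{table}

Our second result concerns large $p_g$.

\begin{thm}\label{thm:main2}
Let $X$ be a minimal $n$-fold of general type with $n\ge3$.
\begin{enumerate}
\item If $X$ has canonical dimension $n-1$, then
\[
\Vol(X)\ge\frac{3}{n^2}\big((n+1)p_g(X)-n^2-1\big).
\]
For each $n$ divisible by $3$, equality holds for examples with arbitrarily large $p_g$.
\item If $X$ has canonical dimension $n-2$, then
\[
\Vol(X)\ge\frac{121}{70(n-1)^3}\big((n+1)p_g(X)-n^2+n-2\big).
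\]
For each $n\equiv1\pmod{11}$, equality holds for examples with arbitrarily large $p_g$.
\end{enumerate}
\end{thm}

For $n=3$, the inequality in (1) is \eqref{eq:Noether3}. For every $n\ge4$, its slope exceeds $\frac{8}{3(n-1)}$. We do not determine the optimal slopes for the remaining residues of $n$.

\subsection{Idea of the proof}

Let $F$ be a general fibre of the resolved canonical map. All canonical forms of $X$ restrict to multiples of one form $\omega$ on $F$. Let $\Delta$ be the reduced zero divisor of $\omega$, which we may assume to have simple normal crossings. We work with the regular functions on $U=F\setminus\Delta$.

For Theorem \ref{thm:main1}, the vanishing theorem shows that $f\omega^m$ extends to $X$ whenever the poles of $f$ are small compared with the restriction of $K_X$ to $F$. Each such extension in turn bounds this restriction from below. On curves, this self-improving argument is M.~Chen's method (see \cite[Theorem 2.1]{CEW}), and the effect of rounding is exploited in \cite[\S4.1]{CEW} and \cite[Lemma 2.4]{Yu}. We run the argument on $F$ itself, along all components of $\Delta$ at once (Proposition \ref{prop:round}). On a $(1,2)$-surface, we apply it to the generators of degrees $1$ and $2$ of the canonical ring. The resulting bounds are $\alpha_n$ and $\beta_n$.

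For Theorem \ref{thm:main2}, we cut $X$ by general canonical divisors until it fibres over a curve, as is done for threefolds in \cite{CCJ,CHPZ}. The new point is to keep $\Delta$ as a boundary. This works in every canonical dimension.

\begin{thm}[See \S\ref{sec:Noether}]\label{thm:main3}
Suppose that $X$ has canonical dimension $k$ with $1\le k<n$. Put $i=n-k$ and $w=\vol(K_F+\Delta)$. Then
\[
\Vol(X)\ge\frac{w}{(k+1)^{i+1}}\big((n+1)(p_g(X)-k)-2i\big).
\]
\end{thm}

If $F$ is a curve, then $w\ge3$. If $F$ is a surface, we prove that $w\ge\frac{121}{70}$. The extremal fibres are $z^2=y^5+1$ and $z^2=x^7+y^5+1$, and all our examples are isotrivial families of these.

\subsection{Structure of the paper}

Section \ref{sec:setting} contains the extension lemma and the rounding estimate. In Section \ref{sec:surfaces}, we apply them to two-dimensional fibres and obtain the bounds in Theorem \ref{thm:main1}. Section \ref{sec:Noether} proves Theorem \ref{thm:main3}. In Section \ref{sec:examples}, we construct the extremal varieties and deduce the two main theorems. Appendix \ref{app} contains a local computation on $(1,2)$-surfaces.

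\subsection{Notation}
The ground field is $\CC$.
\begin{itemize}
\item \emph{Minimal} means projective, $\QQ$-factorial and terminal with nef canonical class. Every variety of general type has a minimal model \cite{BCHM}.
\item An \emph{$(a,b)$-surface} is a surface of general type with $\Vol=a$ and $p_g=b$.
\item $G_E$ is the coefficient of a prime divisor $E$ in a $\QQ$-divisor $G$. Inequalities between divisors compare coefficients.
\item $N(f)$ is the divisor of poles of a rational function $f$.
\item Log discrepancies are extended homogeneously to multiples of divisorial valuations.
\end{itemize}

\section{The canonical fibration}\label{sec:setting}

In this section, $X$ is a minimal $n$-fold of general type with canonical dimension $k$, where $1\le k<n$, and $i=n-k$.

\subsection{General setting}\label{setting}

Choose a resolution $\pi\colon X'\to X$ such that $|K_{X'}|=|M|+Z$, where $|M|$ is free and the fixed part $Z$ has simple normal crossing support. Write $K_{X'}=\pi^*K_X+E_\pi$. Every section of $mK_{X'}$ vanishes along $mE_\pi$. In particular, $Z':=Z-E_\pi$ is effective, and $M+Z'\sim_\QQ\pi^*K_X$ is nef and big.

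Let $\psi\colon X'\to\Sigma$ be the Stein factorization of the morphism given by $|M|$. Then $M\sim\psi^*H$ with $H$ ample and free, and
\[
d:=H^k\ge p_g(X)-k\ge1.
\]
Let $F$ be a very general fibre of $\psi$. It is a smooth $i$-fold of general type. We take $M$ disjoint from $F$ and represent $K_{X'}$ by the divisor $M+Z$. The corresponding section restricts to a canonical form $\omega$ on $F$ with divisor $Z|_F$. Put
\[
\Delta=(Z|_F)_{\rm red},\qquad U=F\setminus\Delta,\qquad A=Z|_F+\Delta,\qquad P=Z'|_F.
\]
Thus $A\sim K_F+\Delta$, and $A_E=\operatorname{ord}_E\omega+1$ for each component $E$ of $\Delta$. The divisor $P$ is nef, effective and supported on $\Delta$. Since $\pi^*K_X$ and $M$ are nef,
\begin{equation}\label{eq:volP}
\Vol(X)\ge\big((\pi^*K_X)^i\cdot M^k\big)=d\,P^i.
\end{equation}

For an integer $m\ge k+2$, let $V_m$ be the space of $f\in\OO(U)$ such that
\[
N(f)_E<A_E+(m-k-1)P_E\quad\text{for every component $E$ of }\Delta.
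\]

\begin{lem}\label{lem:ext}
The following statements hold:
\begin{enumerate}
\item if $f\in V_m$, then $N(f)\le mP$;
\item if $V_m$ generates the field $\CC(F)$, then $\varphi_m$ is birational;
\item every $f\in\OO(U)$ satisfies $N(f)\le tP$ for some $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Note first that if $f$ is the restriction of an element of $H^0(X',m(M+Z))$, then $N(f)\le m(Z-E_\pi)|_F=mP$.

Put $\lambda=m-k-1\ge1$ and $L=K_{X'}+\lceil\lambda(M+Z')\rceil$. By Kawamata--Viehweg vanishing, $L+jM$ has no higher cohomology for $j\ge0$. Let $T$ be the intersection of $k$ general members of $|M|$ containing $F$. It is a disjoint union of $d$ smooth fibres of $\psi$. By the Koszul complex, the restriction
\begin{equation}\label{eq:surj}
H^0(X',L+kM)\to H^0(T,(L+kM)|_T)
\end{equation}
is surjective. Now $L+kM\le m(M+Z)$ and $(L+kM)|_F=Z|_F+\lceil\lambda P\rceil$. The space of sections of the last divisor is $V_m$. This proves (1).

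For (2), note that $1\in V_m$, so $\varphi_m$ is birational on $F$. By \eqref{eq:surj}, it separates $F$ from the other components of $T$. It also separates $F$ from the fibres outside $T$, because $mK_{X'}\ge M$.

For (3), choose $j$ with $f\in H^0(F,jZ|_F)$. The sheaf $\psi_*\OO(jK_{X'})\otimes\OO(cH)$ is globally generated for $c\gg0$. Hence $f$ extends to a section of $jK_{X'}+cM\le(j+c)K_{X'}$.
\end{proof}

\subsection{The rounding estimate}

For a non-constant $f\in\OO(U)$, define
\[
\tau(f):=\min\{t\mid N(f)\le tP\}.
\]
By Lemma \ref{lem:ext} (3), this is a positive rational number.

\begin{prop}\label{prop:round}
Write $\tau(f)=q/p$ in lowest terms. Then $\Delta$ has a component $E$ with $P_E>0$ such that
\[
N(f)_E=\tau(f)P_E\qquad\text{and}\qquad A_E\le\Big(k+1+\frac1p\Big)P_E.
\]
\end{prop}

\begin{proof}
Put $\tau=\tau(f)$. There are infinitely many $m\ge k+2$ for which $a=(mp+1)/q$ is an integer. For these, $\tau(f^a)=a\tau=m+\frac1p>m$, so $f^a\notin V_m$ by Lemma \ref{lem:ext} (1). Hence one component $E$ satisfies
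\[
A_E+(m-k-1)P_E\le aN(f)_E\le \Big(m+\frac1p\Big)P_E
\]
for infinitely many of these $m$. The outer terms give the bound on $A_E$, and hence $P_E>0$. Dividing by $m$ and letting $m\to\infty$, we get $N(f)_E=\tau P_E$.
\end{proof}

\section{Varieties canonically fibred by surfaces}\label{sec:surfaces}

In this section, we keep the notation of \S\ref{setting} and assume that $k=n-2$. Let $\sigma\colon F\to F_0$ be the morphism onto the canonical model, and let $D\in|K_{F_0}|$ be the divisor of $\omega$ on $F_0$. If $v$ is the valuation of a component $E$ of $\Delta$, and $a(v)\ge1$ is its log discrepancy over $F_0$, then
\begin{equation}\label{eq:A}
A_E=v(D)+a(v).
\end{equation}
A divisor of poles moves without fixed components, so it is nef on the surface $F$.

\subsection{The case of $(1,2)$-surfaces}\label{subsec:12}

Suppose that $F$ is a $(1,2)$-surface. Then $F_0$ is a hypersurface
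\[
z^2=h(x_0,x_1,y)\quad\text{in }\PP(1,1,2,5),
\]
where $h$ has degree $10$ and contains $y^5$ (see \cite[Theorem 3.3]{FPR}). We choose coordinates so that $D=\{x_1=0\}$ and so that $y=0$ is a root of maximal multiplicity of the quintic $h(1,0,y)$. For a general $t\in\CC$, put
\[
\xi=\frac{x_0}{x_1},\qquad \eta=\frac{y+tx_0x_1}{x_1^2},\qquad\zeta=\frac z{x_1^5}.
\]
These functions lie in $\OO(U)$ and generate $\CC(F)$. Up to a scalar, $\omega=d\xi\wedge d\eta/\zeta$. The map $(\xi,\eta)$ has degree two, so
\begin{equation}\label{eq:two}
\big(N(\xi)\cdot N(\eta)\big)\ge2.
\end{equation}

\begin{lem}\label{lem:local}
Every component $E$ of $\Delta$ satisfies
\begin{enumerate}
\item $A_E\ge\frac32N(\eta)_E-N(\xi)_E$;
\item $A_E\ge\min\left\{\frac76N(\xi)_E,\ \frac52N(\xi)_E-N(\eta)_E\right\}$.
\end{enumerate}
\end{lem}

\begin{proof}
This is proved in Appendix \ref{app}.
\end{proof}

It follows that
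\begin{equation}\label{eq:1114}
A\ge\tfrac{11}{10}N(\xi),\qquad A\ge\tfrac{11}{14}N(\eta).
\end{equation}
Indeed, if the minimum in (2) is the first term, the first inequality is clear at $E$. Otherwise, add $\frac25$ of (1) to $\frac35$ of (2). The second inequality follows from the first and (1). These two inequalities are closely related to Kollár's bound $\frac1{10}$ for the log canonical threshold \cite[Appendix]{CCJ} and to \cite[Theorem 3.2]{CCZ}. For the exact constants, we need the finer Lemma \ref{lem:local}.

\begin{prop}\label{prop:12}
If $F$ is a $(1,2)$-surface, then $P^2\ge\frac2{\alpha_n\beta_n}$, and $\varphi_m$ is birational for all $m\ge\gamma_n$.
\end{prop}

\begin{proof}
Put $\alpha=\tau(\xi)$ and $\beta=\tau(\eta)$, and let $p$ and $p'$ be their denominators. Recall that $k+1=n-1$.

\textbf{Step 1.} We show that $\alpha\le\lfloor\frac{10n}{11}\rfloor$.

By Proposition \ref{prop:round} for $\xi$ and \eqref{eq:1114}, we have $\frac{11}{10}\alpha\le n-1+\frac1p$. If the claim failed, then
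\[
\alpha\ge\left\lfloor\tfrac{10n}{11}\right\rfloor+\tfrac1p\ge\tfrac{10}{11}(n-1)+\tfrac1p,
\]
which contradicts this bound.

\textbf{Step 2.} We show that if $\alpha\le\alpha'$ with $\alpha'\in\frac12\ZZ$, then $\beta\le\lfloor\frac23(\alpha'+n)\rfloor$.

Apply Proposition \ref{prop:round} to $\eta$. Since $N(\xi)\le\alpha'P$, Lemma \ref{lem:local} (1) gives $\frac32\beta-\alpha'\le n-1+\frac1{p'}$. If the claim failed, then
\[
\beta\ge\left\lfloor\tfrac23(\alpha'+n)\right\rfloor+\tfrac1{p'}\ge\tfrac23(\alpha'+n-1)+\tfrac1{p'},
\]
which again is a contradiction.

\textbf{Step 3.} We show that $\alpha\le\alpha_n$ and $\beta\le\beta_n$.

By Step 2, it suffices to bound $\alpha$. By Step 1, we may assume that $n=11j+10$. Then $\alpha\le10j+9$, and so $\beta\le14j+12$ by Step 2. Proposition \ref{prop:round} for $\xi$ and Lemma \ref{lem:local} (2) give
\[
\min\left\{\tfrac76\alpha,\ \tfrac52\alpha-14j-12\right\}\le11j+9+\tfrac1p.
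\]
Suppose that $\alpha>\alpha_n=10j+\frac{17}2$. Then $\alpha\ge10j+\frac{17}{2}+\frac1{2p}$. The two terms on the left are therefore at least
\[
11j+\tfrac{119}{12}+\tfrac7{12p}\qquad\text{and}\qquad 11j+\tfrac{37}4+\tfrac5{4p}.
\]
Both exceed the right-hand side, a contradiction.

\textbf{Step 4.} We now have $N(\xi)\le\alpha_nP$ and $N(\eta)\le\beta_nP$. All these divisors are nef, so \eqref{eq:two} gives $\alpha_n\beta_nP^2\ge2$.

The form $\frac{\zeta}{\xi\eta}\omega=\frac{d\xi}\xi\wedge\frac{d\eta}\eta$ has at most simple poles. Hence
\[
N(\zeta)\le A+N(\xi)+N(\eta)\le A+(\alpha_n+\beta_n)P.
\]
If $m\ge\gamma_n$, then $m-k-1>\alpha_n+\beta_n$. So $\xi$, $\eta$ and $\zeta$ satisfy the inequality defining $V_m$ at every $E$ with $P_E>0$. Along the other components of $\Delta$ they have no poles, by Lemma \ref{lem:ext} (3). Thus they lie in $V_m$, and Lemma \ref{lem:ext} (2) applies.
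\end{proof}

\subsection{The other surfaces}

The next lemma holds for every $F$. For $n=3$, compare \cite[Lemma 3.3]{CHJ}.

\begin{lem}\label{lem:D}
We have $\sigma^*D\le(n-1)P$.
\end{lem}

\begin{proof}
Since $D$ is ample and Cartier, $a\sigma^*D$ is the divisor of poles of some $f_a\in\OO(U)$ for all $a\gg0$. By Lemma \ref{lem:ext} (3), there is a smallest $\tau=q/p$ with $\sigma^*D\le\tau P$. For $j\gg0$, we have $(jp+1)\sigma^*D\le Z|_F+jqP$, so $f_{jp+1}\in V_{jq+n-1}$. Lemma \ref{lem:ext} (1) gives $(jp+1)\tau\le jq+n-1$. That is, $\tau\le n-1$.
\end{proof}

\begin{lem}\label{lem:11}
If $F$ is a $(1,1)$-surface, there are $j>0$ and $f\in\OO(U)$ such that $N(f)\le jA$ and $(N(f)\cdot\sigma^*D)=2j$.
\end{lem}

\begin{proof}
The curve $D$ is integral of arithmetic genus two, because it is ample and Cartier with $D^2=1$. By Catanese \cite{Cat} (see also \cite[Theorem 3.3]{FPR}), $F_0$ is a complete intersection of two sextics in the smooth locus of $\PP(1,2,2,3,3)$. In suitable coordinates, $D\subset\PP(2,2,3,3)$ is given by
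\[
z_1^2=c_1(y_1,y_2),\qquad z_2^2=c_2(y_1,y_2),
\]
where the cubics $c_1$ and $c_2$ have no common root. So $D$ has at most two singular points, and each is a node or an ordinary cusp.

Let $\nu\colon F_1\to F_0$ be the log canonical modification of $(F_0,D)$ \cite[Theorem 1.32]{Kol}. Let $D_1$ be the strict transform of $D$, and let $C$ be the reduced exceptional divisor. Then $(F_1,D_1+C)$ is log canonical, and $G=K_{F_1}+D_1+C$ is $\nu$-ample. The divisor $C$ lies over $c\le2$ singular points of $D$. Hence $p_a(D_1)\ge2-c$, and $D_1$ meets $C$ in at least $c$ points. Each of these has coefficient one in the different, so
\[
(G\cdot D_1)\ge2(2-c)-2+c\ge0.
\]
The form $\omega$ is a section of $G$ whose zeros lie in $D_1\cup C$. Therefore $G$ is nef. It is semiample by log abundance for surfaces \cite{Fujita}.

Let $f\omega^j$ be a general section of a free multiple $jG$. It has a pole of order exactly $j$ along $D_1$. By log canonicity, it has poles of order at most $j$ along all divisors over $F_1$. Thus $N(f)\le jA$ and $\sigma_*N(f)=2jD$.
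\end{proof}

\begin{prop}\label{prop:other}
If $F$ is not a $(1,2)$-surface, then $P^2\ge\frac2{n(n-1)}$, and $\varphi_m$ is birational for all $m\ge3n-1$.
\end{prop}

\begin{proof}
If $D^2\ge2$, then $P^2\ge2/(n-1)^2$ by Lemma \ref{lem:D}. If $D^2=1$, then $F$ is a $(1,1)$-surface by Noether's inequality. Take $f$ as in Lemma \ref{lem:11}. Proposition \ref{prop:round} gives $\tau(f)\le jn$, so
\[
P^2\ge\frac{(N(f)\cdot\sigma^*D)}{jn(n-1)}=\frac2{n(n-1)}.
\]

Now let $m\ge3n-1$, so that $m-k-1\ge2n$. By Lemma \ref{lem:D}, we have $3\sigma^*D\le Z|_F+2nP$. Hence $V_m\supseteq H^0(F,3\sigma^*D)$. By Bombieri \cite{Bom}, the tricanonical map of a surface of general type with $p_g>0$ is birational except for $(1,2)$- and $(2,3)$-surfaces. By Lemma \ref{lem:ext} (2), only the $(2,3)$-surfaces remain.

In that case $F_0$ is a double plane $z^2=h(x_0,x_1,x_2)$, branched along an octic $B$ \cite{Hor}. We may assume that $D$ is the pull-back of the line $\ell=\{x_2=0\}$. As $x_0/x_2$ and $x_1/x_2$ lie in $V_m$, it suffices to show that $\zeta=z/x_2^4$ does too.

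Let $v$ be the valuation of a component $E$ of $\Delta$, and let $a_{\PP^2}(v)$ be the log discrepancy of its restriction to $\PP^2$. Then
\[
a(v)=a_{\PP^2}(v)-\tfrac12v(B),\qquad v(\zeta)=\tfrac12v(B)-4v(\ell).
\]
By \eqref{eq:A},
\[
3A_E+v(\zeta)=2a(v)+\big(a_{\PP^2}(v)-v(\ell)\big)>0.
\]
So $N(\zeta)_E<3A_E$ for every $E$, and Proposition \ref{prop:round} gives $N(\zeta)\le3nP$. Consequently
\[
N(\zeta)_E=\tfrac13N(\zeta)_E+\tfrac23N(\zeta)_E<A_E+2nP_E,
\]
and $\zeta\in V_m$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:bounds}
Let $X$ have canonical dimension $n-2\ge1$. Then
\[
\Vol(X)\ge\frac{2(p_g(X)-n+2)}{\alpha_n\beta_n}\qquad\text{and}\qquad r_s(X)\le\gamma_n.
\]
If $n\ge5$ and $F$ is not a $(1,2)$-surface, the first inequality is strict.
\end{thm}

\begin{proof}
By \eqref{eq:volP} and Propositions \ref{prop:12} and \ref{prop:other}, it suffices to check two numerical facts. The first is $\gamma_n\ge3n-1$. The second is $\alpha_n\beta_n\ge n(n-1)$, with strict inequality for $n\ge5$. Both hold in Table \ref{tab}.

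When $n$ increases by $11$, the number $\gamma_n-3n$ increases by $2$, and $\alpha_n\beta_n-n(n-1)$ increases by $14\alpha_n+10\beta_n-22n+30$. The last expression is positive in Table \ref{tab}, and itself increases by $38$.
\end{proof}

\begin{prop}\label{prop:w}
We have $\vol(K_F+\Delta)\ge\frac{121}{70}$.
\end{prop}

\begin{proof}
Let $A^+$ be the positive part of the Zariski decomposition of $A$. A nef divisor $G\le A$ satisfies $G\le A^+$. So $\vol(A)\ge(G_1\cdot G_2)$ for any two nef divisors $G_1,G_2\le A$.

If $D^2\ge2$, take $G_1=G_2=\sigma^*D$. For a $(1,1)$-surface, take $\sigma^*D$ and $N(f)/j$ from Lemma \ref{lem:11}. In both cases $\vol(A)\ge2$. For a $(1,2)$-surface, \eqref{eq:two} and \eqref{eq:1114} give $\vol(A)\ge2\cdot\frac{11}{10}\cdot\frac{11}{14}=\frac{121}{70}$.
\end{proof}

\section{A Noether inequality in every canonical dimension}\label{sec:Noether}

In this section, we prove Theorem \ref{thm:main3}. We start with a nefness criterion of a kind familiar from adjunction theory; compare \cite{AW} and \cite[Theorem 1.1]{Fujino}.

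\begin{lem}\label{lem:nef}
Let $(W,B)$ be a projective klt pair, and let $g\colon W\to\Sigma$ be a surjective morphism onto a projective $k$-fold such that $K_W+B$ is $g$-nef. Let $H$ be an ample and free divisor on $\Sigma$. Then $K_W+B+(k+1)g^*H$ is nef. If $H^k\ge2$, then $K_W+B+kg^*H$ is nef.
\end{lem}

\begin{proof}
Let $\phi\colon W\to W'$ be the contraction of a $(K_W+B)$-negative extremal ray. No curve in this ray is contracted by $g$. Hence $g^*H$ is $\phi$-ample, and $K_W+B+rg^*H$ is numerically trivial on the ray for some $r>0$. By the cone theorem, it suffices to prove that $r\le k+1$, and that $r\le k$ if $H^k\ge2$.

Let $G$ be a fibre of $\phi$ of dimension $e\ge1$. It is finite over $\Sigma$, so $e\le k$. Suppose that $c_1,\dots,c_e$ are positive integers with $\sum c_j<r$. Let $T$ be the intersection of general members of $g^*|c_1H|,\dots,g^*|c_eH|$. Relative Kawamata--Viehweg vanishing gives $R^j\phi_*\OO_W(-tg^*H)=0$ for $j>0$ and all integers $t<r$. By the Koszul complex, $\OO_{W'}\to\phi_*\OO_T$ is surjective. So the finite set $T\cap G$ is connected.

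On the other hand, $T\cap G$ has at least $\prod c_j$ points, and at least $H^k\prod c_j$ points if $e=k$. The choice $(2,1,\dots,1)$ is therefore impossible, which means that $r\le e+1$. If $r>k$, then $e=k$, and the choice $(1,\dots,1)$ gives $H^k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
We use the notation of \S\ref{setting}. Fix a rational number $0<\varepsilon<1$. Put $B'=(1-\varepsilon)Z_{\rm red}$ and $w_\varepsilon=\vol(K_F+(1-\varepsilon)\Delta)$. The pair $(X',B')$ is klt and $K_{X'}+B'$ is big. By \cite[Theorem 1.2]{BCHM}, it has a log terminal model $g\colon(W,B)\to\Sigma$ over $\Sigma$. Write $M_W=g^*H$, and let $F_W$ be a general fibre of $g$. Then
\[
\big((K_W+B)^i\cdot F_W\big)=w_\varepsilon.
\]
Put $l=k$ if $d\ge2$, and $l=k+1$ if $d=1$. By Lemma \ref{lem:nef}, the divisor $L=K_W+B+lM_W$ is nef.

\textbf{Step 1.} We compare $L$ with $K_X$.

Let $\widetilde X$ be a common resolution of $X'$ and $W$. Let $\rho\colon\widetilde X\to X$ be the induced morphism, and let $\widetilde L$ be the pull-back of $L$. Then $\widetilde L$ is at most the pull-back of $K_{X'}+B'+lM$. Moreover,
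\[
(l+1)K_{X'}-(K_{X'}+B'+lM)=lZ-B'\ge0.
\]
So $(l+1)K_{\widetilde X}\sim_\QQ\widetilde L+R$ with $R\ge0$. Pushing forward to $X$ and pulling back, we obtain
\[
(l+1)\rho^*K_X\sim_\QQ\rho^*\rho_*\widetilde L+\rho^*\rho_*R\ge\widetilde L
\]
by the negativity lemma. Also $\pi^*K_X\sim_\QQ M+Z'$. As $K_X$, $L$ and $M$ are nef, it follows that
\begin{equation}\label{eq:compare}
\Vol(X)\ge\frac{(L^j\cdot M_W^{n-j})}{(l+1)^j}\qquad(0\le j\le n).
\end{equation}

\textbf{Step 2.} Suppose that $d=1$. Taking $j=i$ in \eqref{eq:compare} and using Bernoulli's inequality, we get
\[
\Vol(X)\ge\frac{w_\varepsilon}{(k+2)^i}\ge\frac{w_\varepsilon}{(k+1)^i}\Big(1-\frac i{k+1}\Big)=\frac{w_\varepsilon(n+1-2i)}{(k+1)^{i+1}}.
\]

\textbf{Step 3.} Suppose that $d\ge2$. Let $\Gamma\subseteq\Sigma$ be the smooth curve cut out by $k-1$ general members of $|H|$. Put $Y=g^{-1}(\Gamma)$ and $B_Y=B|_Y$. Then $(Y,B_Y)$ is klt, and
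\[
K_Y+B_Y=(K_W+B+(k-1)M_W)|_Y
\]
is nef over $\Gamma$.

The divisor $Q=K_Y+B_Y+2F_W$ is nef. For $\Gamma\simeq\PP^1$, this is Lemma \ref{lem:nef}. Otherwise every rational curve on $Y$ is vertical, and $K_Y+B_Y$ is already nef by the cone theorem.

We have $M_W|_Y\equiv dF_W$, and $K_W+B-M_W$ is $\QQ$-linearly equivalent to an effective divisor. So $Q-(kd+2)F_W$ is numerically equivalent to an effective divisor, and $Q^{i+1}\ge(kd+2)w_\varepsilon$. Since $L|_Y\equiv Q+(d-2)F_W$,
\[
(L^{i+1}\cdot M_W^{k-1})=Q^{i+1}+(i+1)(d-2)w_\varepsilon\ge\big((n+1)d-2i\big)w_\varepsilon.
\]
We insert this in \eqref{eq:compare} with $j=i+1$.

In both cases, $(k+1)^{i+1}\Vol(X)\ge((n+1)d-2i)w_\varepsilon$. Now let $\varepsilon\to0$ and use $d\ge p_g(X)-k$.
\end{proof}

\section{Extremal varieties}\label{sec:examples}

In this section, we show that our bounds are attained. We use two standard facts.
\begin{itemize}
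\item A rational top form on a smooth projective variety is regular if and only if it is square integrable.
\item Suppose that $\psi\colon X'\to\Sigma$ has general fibre of general type, and that $K_{X'}-\psi^*H$ is effective for an ample $H$. Then $X'$ is of general type, because $K_{X'}+c\psi^*H$ is big for $c\gg0$.
\end{itemize}
The surface $z^2=x^7+y^5+1$ is an open subset of the $(1,2)$-surface $z^2=y^5+x_0^7x_1^3+x_1^{10}$, whose only singularity has type $E_8$. In particular, $dx\wedge dy/z$ is square integrable on it. Rescaling the coordinates shows that, for nonzero constants $a,b,c$,
\begin{equation}\label{eq:norm}
\int_{z^2=ax^7+by^5+c}\Big|\frac{dx\wedge dy}z\Big|^2=C\,|a|^{-2/7}|b|^{-2/5}|c|^{-11/35},
\end{equation}
where $C$ is finite. Likewise, the integral of $|dy/z|^2$ over the genus two curve $z^2=y^5+c$ is a constant times $|c|^{-3/5}$.

\subsection{Varieties of minimal volume}

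Weighted hypersurfaces with many weights equal to one serve as examples in \cite[\S6]{CJL} and \cite[\S4.3]{CEW}, and the device of doubling all but one of these weights appears in the latter. We claim no novelty for the examples below in small dimension.

Write $(\alpha,\beta,\gamma)=(\alpha_n,\beta_n,\gamma_n)$ and $k=n-2$. Let $r\in\{1,2\}$ be the denominator of $\alpha$. The numbers $2\gamma-7\alpha$ and $2\gamma-5\beta$ depend only on $n$ modulo $11$, and are non-negative by Table \ref{tab}. Consider the hypersurface
\[
\overline X\colon\ z^2=a(t)x^7+b(t)y^5+c(t)\quad\text{in }\PP(1,\underbrace{r,\dots,r}_{k},r\alpha,r\beta,r\gamma)
\]
with coordinates $t_0,\dots,t_k,x,y,z$. Here $a,b,c$ are general forms of degrees $r(2\gamma-7\alpha)$, $r(2\gamma-5\beta)$ and $2r\gamma$. For example, $n=10$ gives $\overline X_{120}\subset\PP(1,2^{(8)},17,24,60)$.

\begin{prop}\label{prop:ex1}
A resolution $X'$ of $\overline X$ is of general type with canonical dimension $n-2$. It satisfies $\Vol(X')\le\frac2{\alpha\beta}$ and $r_s(X')\ge\gamma$.
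\end{prop}

\begin{proof}
By Bertini's theorem, the affine cone over $\overline X$ is smooth outside $\{t_0=\dots=t_k=0\}$, so it is normal. The group $\CC^*$ acts freely on it outside a subset of codimension two. By adjunction, $\omega_{\overline X}=\OO_{\overline X}(r)$. Hence $H^0(X',mK_{X'})$ embeds in the part of degree $rm$ of the coordinate ring. This gives
\[
\Vol(X')\le r^n\cdot\frac{2r\gamma}{r^{k+3}\alpha\beta\gamma}=\frac2{\alpha\beta}.
\]
For $m<\gamma$, no $m$-canonical form involves $z$, so $\varphi_m$ is not birational. Since $\alpha\ge2$, we also get $p_g(X')\le k+1$.

On the chart $t_0=1$, consider the forms
\[
\ell(t)\,dt_1\wedge\dots\wedge dt_k\wedge\frac{dx\wedge dy}z,\qquad\deg\ell\le1.
\]
By \eqref{eq:norm}, such a form is square integrable if and only if
\[
\int_{\CC^k}|\ell|^2|a|^{-2/7}|b|^{-2/5}|c|^{-11/35}<\infty.
\]
Now $a,b,c$ are general polynomials in $t_1,\dots,t_k$. Their zero loci and the hyperplane at infinity have simple normal crossings in $\PP^k$. So the integral converges provided that
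\[
\delta:=\tfrac17\deg a+\tfrac15\deg b+\tfrac{11}{70}\deg c>k+1=n-1.
\]
If $r=1$, then $\delta=\gamma-\alpha-\beta=n$. If $r=2$, then $n=11j+10$ and $\gamma=35j+30$. In this case $a$ and $b$ are constant on the chart, and $\delta=\frac{11}{35}\gamma=n-\frac47$.

So all these forms are regular on $X'$, and the canonical map is $(t_1,\dots,t_k)$. Its general fibre is of general type, and hence so is $X'$.
\end{proof}

\subsection{Varieties on the Noether lines}

We now construct hypersurfaces in weighted bundles. For $n=3$, they are birational to threefolds of the kind described in \cite{CP,CHPZ}.

Suppose that either $i=1$, $k+1=3u$ and $w=3$, or $i=2$, $k+1=11u$ and $w=\frac{121}{70}$. Here $u$ is a positive integer, and $n=k+i$. For an integer $e\ge1$, put $c=ke-2\ge0$. On $\Sigma=\PP^{k-1}\times\PP^1$, let $H_0$ have bidegree $(1,e)$, and put
\[
\LL=\OO_\Sigma(uH_0),\qquad H=K_\Sigma+(k+1)H_0.
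\]
Then $H$ has bidegree $(1,e+c)$. Let $V$ be the hypersurface
\begin{align*}
z^2&=y^5+\phi &&\text{in the total space of }\LL^2\oplus\LL^5, &&\text{if } i=1;\\
z^2&=x^7+y^5+\phi &&\text{in the total space of }\LL^{10}\oplus\LL^{14}\oplus\LL^{35},&&\text{if } i=2.
\end{align*}
Here $\phi$ is a section of $\LL^{10}$, respectively $\LL^{70}$, with smooth zero divisor. The variety $V$ is smooth.

\begin{prop}\label{prop:ex2}
A smooth projective compactification $X'$ of $V$ is of general type with canonical dimension $k$. It satisfies
\[
p_g(X')=(k+1)c+k+2,\qquad \Vol(X')\le\frac{w}{(k+1)^i}\big((n+1)c+2\big).
\]
\end{prop}

\begin{proof}
By adjunction, $K_V$ is the pull-back of $H$. Hence
\begin{equation}\label{eq:sum}
h^0(X',mK_{X'})\le h^0(V,mK_V)=\sum_\mu h^0\big(\Sigma,\,mH-u\wt(\mu)H_0\big).
\end{equation}
The sum runs over the monomials $\mu$ in the fibre coordinates which have degree at most one in $z$. The weights are $(2,5)$, respectively $(10,14,35)$.

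For $m=1$, only $\mu=1$ contributes. All the resulting forms are square integrable, because $|\phi|^{-3/5}$ and $|\phi|^{-11/35}$ are locally integrable on $\Sigma$. Thus $H^0(X',K_{X'})=H^0(\Sigma,H)$, which has dimension $k(e+c+1)=(k+1)c+k+2$. It follows that $X'$ is of general type with canonical dimension $k$.

The number of monomials with $u\wt(\mu)\le s$ is asymptotic to $\frac w{i!}\big(\frac s{k+1}\big)^i$. Also
\[
(H-sH_0)^k=ke(1-s)^k+kc(1-s)^{k-1}.
\]
Letting $m\to\infty$ in \eqref{eq:sum}, we find
\[
\Vol(X')\le\frac{n!}{k!}\frac{w}{(k+1)^i}\int_0^1\frac{s^{i-1}}{(i-1)!}(H-sH_0)^k\,ds=\frac{w(ke+nc)}{(k+1)^i}.
\]
Finally, $ke=c+2$.
\end{proof}

We can now finish the proofs of the results in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Since $p_g(X)\ge n-1$, Theorem \ref{thm:bounds} gives $v_{n,n-2}\ge\frac2{\alpha_n\beta_n}$ and $r_{n,n-2}\le\gamma_n$. By Proposition \ref{prop:ex1}, a minimal model of $\overline X$ attains both bounds. The last assertion also follows from Theorem \ref{thm:bounds}.
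\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
If $i=1$, then $F$ is a curve of genus at least two and $\Delta\ne0$, so $w\ge3$. If $i=2$, then $w\ge\frac{121}{70}$ by Proposition \ref{prop:w}. In both cases $(n+1)(p_g(X)-k)-2i\ge0$, so the inequalities follow from Theorem \ref{thm:main3}.

For the varieties in Proposition \ref{prop:ex2}, we have
\[
(n+1)(p_g-k)-2i=(k+1)\big((n+1)c+2\big).
\]
So their minimal models attain equality. Their geometric genus tends to infinity with $e$.
\end{proof}

\appendix

\section{Canonical curves on \texorpdfstring{$(1,2)$}{(1,2)}-surfaces}\label{app}

In this appendix, we prove Lemma \ref{lem:local}, with the notation of \S\ref{subsec:12}. We use inversion of adjunction on a smooth surface in the following form.
\begin{itemize}
\item[$(*)$] Let $C$ be a smooth curve, and let $\Theta\ge0$ be a $\QQ$-divisor not containing $C$. If $(\Theta\cdot C)_q\le1$ at a point $q\in C$, then $C+\Theta$ is log canonical at $q$.
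\end{itemize}
On the chart $x_0=1$, the surface $F_0$ is the double cover of the $(x_1,y)$-plane branched along $B=\{h(1,x_1,y)=0\}$. The curve $D$ is the pull-back of the line $S=\{x_1=0\}$. Log discrepancies over $F_0$ agree with those for the boundary $\frac12B$ on the plane. Let $o\in F_0$ be the point over the origin.

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $v$ be the valuation of $E$. Put $s=v(D)$ and $a=a(v)$, so that $A_E=s+a$. Put $N_1=N(\xi)_E$ and $N_2=N(\eta)_E$. Then $N_1\le s$ and $N_2\le2s$. There is nothing to prove if $s=0$, so we assume that the centre of $v$ lies on $D$.

\textbf{Case 1.} The centre is the base point $x_0=x_1=0$ of $|K_{F_0}|$.

Since $D^2=1$, the sections $x_0$ and $x_1$ give local coordinates there. Hence $a\ge s+v(x_0)$. Also $N_1\ge s-v(x_0)$. Thus $A_E\ge3s-N_1$ and $A_E\ge2s$, which imply (1) and (2).

\textbf{Case 2.} The centre meets the chart $x_0=1$ and is not $o$.

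By our choice of $y$, every nonzero root of $h(1,0,y)$ has multiplicity at most two. By $(*)$, the boundary $S+\frac12B$ is log canonical along $S$ away from the origin. So $A_E\ge2s$. As $N_1=s$, both (1) and (2) follow.

\textbf{Case 3.} The centre is $o$.

Put $u=\min\{v(x_1),v(y)\}$. Then $N_1=s$, and $N_2=2s-u$ because $t$ is general. So (1) and (2) become
\begin{equation}\label{eq:goal}
a\ge s-\tfrac32u\qquad\text{and}\qquad a\ge\min\left\{\tfrac16s,\ u-\tfrac12s\right\}.
\end{equation}

Blow up the origin of the plane. As long as the centre of $v$ is a point on the strict transform of $S$, blow up that point. The process stops after $l\ge1$ steps and produces a chain of curves $C_1,\dots,C_l$. The centre of $v$ lies in $C_l$, and not in the strict transform of $S$.

Let $\mu_j$ be the multiplicity of the strict transform of $B$ at the $j$-th point, and put $m_j=\mu_1+\dots+\mu_j$. Since $F_0$ has Du Val singularities and $(B\cdot S)_0\le5$, we have
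\[
3\ge\mu_1\ge\dots\ge\mu_l,\qquad m_l\le5.
\]

\textbf{Subcase 3.1.} $l=1$.

Here $s=u$, so the first inequality in \eqref{eq:goal} is trivial. If $F_0$ is smooth at $o$, then one of $x_1,y$ is a local parameter, and $a\ge u$. Otherwise $z^2\in(x_1,y)^2$, so $u$ is the value of $v$ on the maximal ideal of $o$. On the minimal resolution, which is crepant, this ideal defines the fundamental cycle. That cycle has simple normal crossing support and coefficients at most $6$. So $a\ge\frac16u=\frac16s$.

\textbf{Subcase 3.2.} $l\ge2$.

Put $c=v(C_l)$ and $c'=v(C_{l-1})$. Then
\[
u=c+c',\qquad s=lc+(l-1)c'.
\]
Let $B_l$ be the strict transform of $B$ on the last surface, and let $a'$ be the log discrepancy of $v$ for the boundary $\frac12B_l$ there. The crepant pull-back of $\frac12B$ is $\frac12B_l+\sum_j(\frac12m_j-j)C_j$. Hence
\begin{equation}\label{eq:crepant}
a=a'+\big(l-\tfrac12m_l\big)c+\big(l-1-\tfrac12m_{l-1}\big)c'.
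\end{equation}

We have $(B_l\cdot C_l)=\mu_l\le2$. Apply $(*)$ to $C_l$ and $\Theta=\frac12B_l+(1-\frac12\mu_l)C_{l-1}$. This gives $a'\ge c+(1-\frac12\mu_l)c'$. By \eqref{eq:crepant},
\begin{equation}\label{eq:first}
a\ge\big(l+1-\tfrac12m_l\big)c+\big(l-\tfrac12m_l\big)c'=s-\big(\tfrac12m_l-1\big)u.
\end{equation}
Since $m_l\le5$, the first inequality in \eqref{eq:goal} follows.

For the second, we show that $a\ge u-\frac12s$. If $l\ge3$ or $c'=0$, the right-hand side is not positive. So assume that $l=2$ and $c'>0$. Then $u-\frac12s=\frac12c'$.

If $m_2\le3$, then \eqref{eq:first} gives $a\ge\frac12c'$. If $m_2\ge4$, then $\mu_2\ge1$, so $(B_2\cdot C_1)=\mu_1-\mu_2\le2$. Apply $(*)$ to $C_1$ and $\Theta=\frac12B_2+\big(1-\frac12(\mu_1-\mu_2)\big)C_2$. This gives $a'\ge c'+\big(1-\frac12(\mu_1-\mu_2)\big)c$. By \eqref{eq:crepant},
\[
a\ge(3-\mu_1)c+\big(2-\tfrac12\mu_1\big)c'\ge\tfrac12c'.\qedhere
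\]
\end{proof}

\begin{thebibliography}{CHPZ}

\bibitem[AW]{AW} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. \textbf{72} (1993).

\bibitem[BDY]{BDY} P.~Bie, P.~Du and Z.~Yu, \emph{Canonical volumes of threefolds with positive geometric genus}, arXiv:2611.14402.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bom]{Bom} E.~Bombieri, \emph{Canonical models of surfaces of general type}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem[Cat]{Cat} F.~Catanese, \emph{Surfaces with $K^2=p_g=1$ and their period mapping}, Lecture Notes in Math. \textbf{732}, Springer, 1979.

\bibitem[CCZ]{CCZ} F.~Catanese, M.~Chen and D.-Q.~Zhang, \emph{The Noether inequality for smooth minimal $3$-folds}, Math. Res. Lett. \textbf{13} (2006).

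\bibitem[CCJ]{CCJ} J.~A.~Chen, M.~Chen and C.~Jiang, \emph{The Noether inequality for algebraic $3$-folds}, with an appendix by J.~Koll\'ar, Duke Math. J. \textbf{169} (2020).

\bibitem[Ch03]{Ch03} M.~Chen, \emph{Canonical stability of $3$-folds of general type with $p_g\ge3$}, Internat. J. Math. \textbf{14} (2003).

\bibitem[Ch07]{Ch07} M.~Chen, \emph{A sharp lower bound for the canonical volume of $3$-folds of general type}, Math. Ann. \textbf{337} (2007).

\bibitem[CEW]{CEW} M.~Chen, L.~Esser and C.~Wang, \emph{On explicit birational geometry for minimal $n$-folds of canonical dimension $n-1$}, arXiv:2201.08966.

\bibitem[CHJ]{CHJ} M.~Chen, Y.~Hu and C.~Jiang, \emph{The Noether inequality for threefolds and three moduli spaces with minimal volumes}, arXiv:2407.01276.

\bibitem[CJL]{CJL} M.~Chen, C.~Jiang and B.~Li, \emph{On minimal varieties growing from quasismooth weighted hypersurfaces}, arXiv:2005.09828.

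\bibitem[CHPZ]{CHPZ} S.~Coughlan, Y.~Hu, R.~Pignatelli and T.~Zhang, \emph{Moduli spaces of threefolds on the Noether line}, arXiv preprint, 2024.

\bibitem[CP]{CP} S.~Coughlan and R.~Pignatelli, \emph{Simple fibrations in $(1,2)$-surfaces}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[FPR]{FPR} M.~Franciosi, R.~Pardini and S.~Rollenske, \emph{Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$}, Math. Nachr. \textbf{290} (2017).

\bibitem[Fn]{Fujino} O.~Fujino, \emph{A relative spannedness for log canonical pairs and quasi-log canonical pairs}, arXiv:2004.00205.

\bibitem[Ft]{Fujita} T.~Fujita, \emph{Fractionally logarithmic canonical rings of algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1984).

\bibitem[HM]{HM} C.~D.~Hacon and J.~McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006).

\bibitem[Hor]{Hor} E.~Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976).

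\bibitem[Kob]{Kob} M.~Kobayashi, \emph{On Noether's inequality for threefolds}, J. Math. Soc. Japan \textbf{44} (1992).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, 2013.

\bibitem[Yu]{Yu} Z.~Yu, \emph{Fourteenth-canonical birationality of threefolds with positive geometric genus}, arXiv:2611.12717.

\end{thebibliography}

\end{document}
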